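\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tO}{\widetilde O}

\title{On the Entropy of Strings Without a Horizon or a Puncture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a winding condensate in a smooth, horizonless geometry reproduces the entropy of a large Schwarzschild black hole in every dimension $D\ge4$. We use the type II Horowitz-Polchinski action, with the full back reaction on the metric and the dilaton. Earlier derivations from this action assumed that the black hole exterior is connected to a ``puncture'', or found the puncture in a near-horizon limit. We prove that spherically symmetric punctured solutions do not exist for $D\ge4$, in this action or in a large class of its two-derivative extensions. We then prove that at every sufficiently low temperature there is a solution in which an exponentially long throat ends in a smooth center. For every such solution with a nodeless condensate, the Schwarzschild exterior, the Hawking temperature and the Bekenstein-Hawking entropy follow from the field equations. We also calculate the first correction, with a bound on the remainder. In four dimensions, the entropy exceeds that of a black hole of the same mass and radius $r_0$ by the fraction $\pi^2\alpha'^2/(96r_0^4)$.
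\end{abstract}

\tableofcontents

\section{Introduction}

In Euclidean gravity, the entropy $A_H/4G_N$ of a black hole \cite{Bekenstein,Hawking} originates in the smooth tip at which the thermal circle closes \cite{GH}. String theory has a second source of entropy of order $1/G_N$, a condensate of strings that wind around this circle. Horowitz and Polchinski (HP) \cite{HP} found self-gravitating condensates near the Hagedorn temperature; see \cite{CMW,BCK,BW} for later developments. A condensate also surrounds the tip of a large black hole \cite{Kutasov,CM}. It has been proposed that it carries all of the black hole entropy \cite{Dabholkar,BZ21}.

Support for this proposal comes from two dimensions. Brustein, Giveon, Itzhaki and Zigdon \cite{BGIZ} reduced the HP equations to a first-order system and solved it numerically. At a critical amplitude of the condensate the tip opens into an infinite, narrowing throat, which they called a puncture, and the winding entropy equals the black hole entropy. Analytic two-dimensional solutions appear in \cite{IMT}.

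Brustein and Zigdon \cite{BZ} then showed that the winding entropy is proportional to a Noether charge and is a boundary term. They concluded that it equals the black hole entropy in higher dimensions as well, under two assumptions. The first is that a non-singular punctured solution exists. The second is that its asymptotic data, including the relation between mass and temperature, are those of a black hole. They also mentioned another possible interior, in which the sphere shrinks to a point.

Two other works address these assumptions. Krishnan and Talukdar \cite{KT} proposed a higher-dimensional first-order system and integrated it numerically near the horizon, starting from Schwarzschild data. At low temperature they recovered the two-dimensional puncture and the area law. Matsuo \cite{Matsuo} replaced the condensate by a perfect fluid, dropped the dilaton, and found horizonless solutions of this model which approach the Schwarzschild geometry. To our knowledge, no global solution of the HP equations themselves has been shown to have the entropy of a large Schwarzschild black hole.

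Here we settle both assumptions for the HP action. We call a solution \emph{smooth} if it is spherically symmetric, asymptotically flat and regular everywhere on $S^1_\beta\times R^{D-1}$, and if its winding field is positive and vanishes at infinity. For every $D\ge4$ we prove the following.

\begin{itemize}
\item[(A)] There is no spherically symmetric, asymptotically flat solution with a puncture. This remains true for any finite number of scalar modes with a positive two-derivative kinetic term, provided that their potential falls no faster than quadratically.

\item[(B)] A smooth solution exists for every sufficiently large inverse temperature $\beta$.

\item[(C)] Consider any smooth solution of the type II action. Let $r_0$ be the Schwarzschild radius associated with its Einstein-frame ADM mass, and let $\varepsilon=(D-3)\alpha'/(2r_0^2)$. Then $\varepsilon\to0$ as $\beta\to\infty$, and
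\begin{align}
S&=\frac{\omega_{D-2}\,r_0^{D-2}}{4G_N}\left[1+\frac{\pi^2}{48}(D-2)\,\varepsilon^2+O\big(\varepsilon^3|\ln\varepsilon|^C\big)\right],\label{mainS}\\
\beta&=\frac{4\pi r_0}{D-3}\left[1+\frac{\pi^2}{48}(D-6)\,\varepsilon^2+O\big(\varepsilon^3|\ln\varepsilon|^C\big)\right].\label{mainB}
\end{align}
Here $S$ is the winding entropy, $\omega_{D-2}$ is the area of the unit sphere, and the constants depend only on $D$. The exterior tends to the Schwarzschild geometry and the region near $r=r_0$ tends to the two-dimensional puncture. The center lies at a proper distance of at least $\sqrt{\alpha'}\exp[r_0^2/(2D\alpha')]$ from that region.
\end{itemize}

The leading-order entropy of \cite{BZ} therefore holds without either assumption, and it is the second of their two interiors that occurs. Our statements concern the classical two-derivative action, which is the setting of \cite{BGIZ,KT}. We do not claim that string corrections to this action are small in the interior.

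The paper is organized as follows. Section 2 contains the equations of motion and some exact identities. In Section 3 we prove (A) and derive inequalities for solutions with a smooth center. In Section 4 we prove (B) and (C). Section 5 discusses the results, and an appendix constructs the solutions near the center.

\section{Winding Condensates and Their Entropy}

\subsection{The Horowitz-Polchinski Equations}

We set $\alpha'=1$, so that $\beta_H=2\sqrt2\,\pi$ in type II string theory, and write $d=D-1$ and $n=D-2\ge2$. The HP action is
\be\label{action}
I=\frac{\beta}{16\pi G_N}\int d^dx\sqrt{G_d}\,e^{-2\Phi_d}\left[-R_d-4(\partial\Phi_d)^2+(\partial\sigma)^2+|\partial\chi|^2+V\right],
\ee
where
\be
V=(h^2-2)|\chi|^2,\qquad h=\frac{\beta e^{\sigma}}{2\pi}.
\ee
The winding field $\chi$ is $\sqrt{16\pi G_N}$ times that of \cite{BZ}, and $h$ is the proper radius of the thermal circle. We denote twice the $D$-dimensional dilaton by $\phi=2\Phi_d+\sigma$. Both $\sigma$ and $\phi$ vanish at infinity, so $\beta=2\pi h_\infty$.

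We take $\chi$ real and
\be
ds^2=e^{2\sigma(\rho)}d\tau^2+d\rho^2+r(\rho)^2d\Omega_n^2 .
\ee
With primes denoting $\rho$-derivatives, define
\be
w=h\,r^ne^{-\phi},\qquad p=\frac{w'}{w},\qquad u=\frac{r'}{r},\qquad g=p-nu=-2\Phi_d' .
\ee
Up to a total derivative, the radial Lagrangian is proportional to
\be
w\left[-p^2+nu^2+\sigma'^2+\chi'^2+V-\frac{n(n-1)}{r^2}\right].
\ee
Its equations of motion, together with the constraint from reparametrizations of $\rho$, are
\begin{gather}
(w\sigma')'=wh^2\chi^2,\qquad (w\chi')'=w(h^2-2)\chi,\label{matter}\\
(wu)'=(n-1)\,w/r^2,\label{sphere}\\
p'=-\sigma'^2-\chi'^2-nu^2,\label{p1}\\
p'+p^2=n(n-1)/r^2-V.\label{p2}
\end{gather}
Equations (\ref{sphere}) and (\ref{p2}) are equivalent to
\be\label{gr}
(wg)'=-wV,\qquad r''=\frac{(n-1)(1-r'^2)}{r}-gr' .
\ee

The winding entropy comes from the explicit $\beta$-dependence of $V$ in $S=(\beta\partial_\beta-1)I$ \cite{CMW,CM}. This is the quantity that was related to a Noether charge in \cite{BZ}. If the solution has a smooth center at $\rho=0$, then
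\be\label{entropy}
S=\frac{\omega_n}{4G_N}\int_0^\infty wh^2\chi^2\,d\rho=\frac{\omega_n}{4G_N}\,s_\infty,\qquad s\equiv w\sigma'.
\ee

\subsection{Deviations from the First-Order System}

In this subsection we rewrite the equations in variables that measure the deviation from the first-order system of \cite{BGIZ}. Wherever $\chi>0$, let
\be
x=\frac{\chi^2}{2},\qquad y=-\frac{\chi'}{\chi},\qquad P_\pm=p\pm\sigma',\qquad \psi=\phi-x ,
\ee
so that $P_-=nu-\phi'$. The deviations are
\be
a=h-y,\qquad c=2-hP_+,\qquad N=(h^2-y^2)\chi^2,\qquad \Psi=w\psi' .
\ee
The first-order system corresponds to $a=c=0$. Eliminating $p'$ between Eqs.~(\ref{p1}) and (\ref{p2}) gives
\be\label{con}
P_+P_-=2\chi^2-N+nu^2+n(n-1)/r^2 .
\ee
Differentiating the definitions and using Eqs.~(\ref{matter})--(\ref{p2}) gives
\begin{gather}
y'=y^2-py+2-h^2,\qquad (wy\chi^2)'=-w\chi^2(y^2+h^2-2),\label{yeq}\\
(P_-/h)'=-\left[nu^2+(h^2+y^2)\chi^2\right]/h,\label{Pm}\\
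a'=(h+y-p)\,a-c,\qquad c'=h\,(nu^2-N),\label{ac}\\
\Psi'=wN.\label{Psi}
\end{gather}
The only source in Eq.~(\ref{ac}) is $nhu^2$. If $a$ vanished on an interval, then so would $c$ and $u$, contradicting Eq.~(\ref{sphere}). Thus for $D\ge4$ the relations $a=c=0$, which are used in \cite{KT}, cannot hold exactly. We will see that they are very accurate near $r=r_0$.

Two more combinations will determine the correction to the entropy:
\be
q=\frac{n-1}{r^2}+u^2-uP_+,\qquad \Gamma=w\left(\frac2h+h\chi^2+nu-2p\right).
\ee
They obey
\begin{gather}
nq=N-2\chi^2-P_+\phi',\qquad (whq)'=wh\,(u^2\phi'-uN),\label{qeq}\\
\Gamma'=w\left[nu^2+a^2\chi^2+c\,(P_-/h-\chi^2)\right].\label{Gam}
\end{gather}
The first relation is Eq.~(\ref{con}). The second follows from $u'=(n-1)/r^2-pu$ and $P_+'=-\sigma'P_++N-nu^2$. For the third, differentiation gives
\[
\Gamma'/w=2P_-/h+(hP_+-2hy)\chi^2+2V-n(n-1)/r^2 ,
\]
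and one then substitutes $2/h=P_++c/h$ and Eq.~(\ref{con}).

\section{Punctured and Smooth Geometries}

\subsection{Absence of Punctures}

The goal of this subsection is to prove (A). We replace $(\sigma,\chi)$ by finitely many scalars $\varphi$, one of which is $\sigma$, with an arbitrary Riemannian metric on field space. We require only that
\be\label{Vbound}
V(\varphi)\ge-C\left[1+\mathrm{dist}(\varphi,\varphi_*)^2\right]
\ee
for some point $\varphi_*$ and constant $C$. This includes the HP action. It also allows higher winding modes, brane modes, and any interaction potential that is bounded below. Equations (\ref{sphere})--(\ref{gr}) continue to hold, with $\sigma'^2+\chi'^2$ replaced by $|\varphi'|^2$.

At a puncture $e^\sigma\to0$ and $\sigma'\to0$ \cite{BZ}, so a puncture lies at infinite proper distance. Asymptotic flatness provides a point $\rho_*$ at which $p>0$. It therefore suffices to show that no solution with $p(\rho_*)>0$ extends to $\rho=-\infty$.

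Suppose that one does. Let $t=\rho_*-\rho\ge0$ and let dots denote $t$-derivatives. Then $\dot p=|\dot\varphi|^2+nu^2$, so $p\ge p(\rho_*)>0$. This is the radial version of the monotonicity of the shifted dilaton that is familiar from string cosmology \cite{BV}.

First, $u>0$ everywhere. Otherwise Eq.~(\ref{sphere}) would give $wu\le-k<0$ at all large $t$. The function $F=-\ln w$ would then obey $\dot F\ge p(\rho_*)$ and $\ddot F\ge nk^2e^{2F}$, and would diverge at finite $t$. It follows that $p>g$ and $r\le r_*\equiv r(\rho_*)$.

Second, $g$ grows at most linearly. By the Cauchy-Schwarz inequality, the distance traveled in field space is at most $(t\int_0^t|\dot\varphi|^2)^{1/2}\le\sqrt{tp}$. Equation (\ref{Vbound}) then gives $V\ge-b(1+t)p$ for some constant $b\ge1$, and
\be
\dot g=pg+V\ge p\,[g-b(1+t)].
\ee
If $g>2b(1+t)$ at some $t$, then $\dot g\ge g^2/2>2b$. The inequality persists and $g$ diverges at finite $t$. Hence $g\le2b(1+t)$ for all $t$.

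Finally, consider $v=r'=-\dot r>0$. Choose $0<\delta\le1/2$ such that $(2b+1)\delta<3/(4r_*)$. Whenever $v\le\delta/(1+t)$, Eq.~(\ref{gr}) gives
\be
\dot v=gv-\frac{(n-1)(1-v^2)}{r}\le2b\delta-\frac{3}{4r_*}<-\delta .
\ee
In that case $v$ would stay below $\delta/(1+t)$ and reach zero, which is impossible. Therefore $v>\delta/(1+t)$ for all $t$, and
\be
r(t)\le r_*-\delta\ln(1+t).
\ee
This contradicts $r>0$ and proves (A). The obstruction comes from the curvature of the sphere and grows only logarithmically, which is why it is not seen in the near-horizon limit.

\subsection{Solutions with a Smooth Center}

We return to the HP action. By Appendix A, there is a solution with a smooth center for every $h(0)=h_0\ge0$ and $\chi(0)=\chi_0>0$, and it depends continuously on these data. We call it \emph{monotone} if $\chi>0>\chi'$ for all $\rho>0$ at which it exists.

For $h_0>0$ the function $h$ is strictly increasing, and $w\chi'=\int_0^\rho w(h^2-2)\chi$. So if $\chi'\ge0$ at some $\rho>0$ before $\chi$ has vanished, then $h^2>2$ there, and $\chi'>0$ from then on. Every smooth solution is therefore monotone.

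As long as $\chi>0>\chi'$, integration from the center gives $u>0$ and
\begin{gather}
w(g-y\chi^2)=\int_0^\rho w\chi'^2,\qquad w(g+\sigma')=2\int_0^\rho w\chi^2,\label{int1}\\
r^{2n-2}(1-r'^2)=2\int_0^\rho g\,r'^2r^{2n-2}.\label{int2}
\end{gather}
Consequently
\be\label{basic1}
p>g\ge y\chi^2>0,\qquad 0<r'\le1 .
\ee
Since $p$ is positive and decreasing, Eq.~(\ref{p1}) bounds the integrals of $\sigma'^2$, $\chi'^2$ and $u^2$ away from the center. The fields are then bounded on bounded intervals, and by Eq.~(\ref{con}) so are their derivatives. Thus the solution cannot break down while $\chi>0>\chi'$, and a monotone solution extends to $\rho=\infty$.

Along a monotone solution $r\to\infty$, because for bounded $r$ the equation $u'+pu=(n-1)/r^2$ would keep $u$ above a positive constant. By Eq.~(\ref{p2}), $p\to0$ if $\chi\to0$.

From now on we consider monotone solutions with $h_0>0$. We claim that
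\be\label{basic2}
h^2-2\le y^2<h^2,\quad \sigma'<p,\quad py\le2,\quad |\chi'|\le\sqrt2,\quad \int_\rho^\infty h\chi^2\le\frac{P_-}{h}.
\ee
If $y^2<h^2-2$ at some point, then by Eq.~(\ref{yeq}) $y'$ stays below a negative constant and $y$ reaches zero. This proves the first inequality, which says that $N\le2\chi^2$. Equation (\ref{con}) now gives $P_->0$, and Eq.~(\ref{Pm}) gives the integral bound. In particular $\chi\to0$ and $p\to0$.

Next we show that $a>0$. This holds at the center. At a first zero of $a$, Eq.~(\ref{ac}) requires $c\ge0$ and gives $c'>0$. The solution then enters the region $a<0<c$ and cannot leave it, since $c'>0$ there and $a'<0$ at $a=0$. Once $p<h$ we would have $|a|'\ge y|a|\ge a^2$, and $a$ would diverge at finite $\rho$. Hence $a>0$, so $N>0$ and $\Psi>0$.

At the center $py\to n(2-h_0^2)/(n+1)<2$. At a point with $py=2$ both $p'$ and $y'=y^2-h^2$ are negative, so this value is never reached. Finally $\chi'^2=y\cdot y\chi^2\le yp\le2$. This proves Eq.~(\ref{basic2}).

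We also need three bounds in the interior. If $\chi\ge1$ or $h\le1$ at $\rho$, the same is true on $(0,\rho)$. On this interval $V\le p^2$, because either $V\le y^2\chi^2\le p^2/\chi^2$ or $V\le0$. Equation (\ref{p2}) gives $p'\ge-2p^2$, so $(w/p)'\le3w$ and
\be\label{avg}
\int_0^\rho w\ge\frac{w}{3p}.
\ee
Inserting this into Eq.~(\ref{int1}) gives $2p\ge2\chi^2/(3p)$. Inserting it into the integral of Eq.~(\ref{sphere}) gives $(r^2)'\ge2(n-1)/(3p)\ge(n-1)y/3$. Therefore
\be\label{in1}
p\ge\frac{\chi}{\sqrt3},\qquad r^2\ge\frac{n-1}{3}\ln\frac{\chi_0}{\chi}\qquad\text{wherever }\chi\ge1 .
\ee
Since $wy\chi=\int_0^\rho w(2-h^2)\chi$, we also have
\be\label{in2}
h>y\ge\frac1w\int_0^\rho w\ge\frac1{3p}\qquad\text{wherever }h\le1 .
\ee
If $r(\rho)\ge2$, then on $[\rho-1,\rho]$ we have $r\ge1$ and $p'\le\Lambda^2-p^2$, where $\Lambda^2=n^2+2(\chi(\rho)+\sqrt2)^2$. Comparison gives $p(\rho)\le\Lambda\coth\Lambda$, so
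\be\label{in3}
p\le C(1+\chi)\qquad\text{wherever }r\ge2 .
\ee
Here and below, constants $C$ do not depend on the solution.

\subsection{The Asymptotic Region}

We now show that a monotone solution in which $h$ reaches $2$ is asymptotically flat, and that a large $\beta$ requires a large $\chi_0$.

Let $h(\rho_e)=2$, and let a subscript $e$ denote values at $\rho_e$. For $\rho\ge\rho_e$, Eq.~(\ref{basic2}) gives $y\ge h/\sqrt2$, $\chi\le1$ and $h'<hp\le2\sqrt2$. Together with Eq.~(\ref{yeq}), these imply
\be\label{tail}
\big(\chi^2e^{h^2/4}\big)'\le0,\qquad \int_\rho^\infty wh^2\chi^2\le wy\chi^2\qquad(\rho\ge\rho_e).
\ee
In particular $s_\infty\le2w_ep_e$. In this region $wg$ decreases and $w/r^n$ increases, so
\be\label{decay}
\sigma'\le2p_e(r_e/r)^n,\qquad g\le p_e(r_e/r)^n .
\ee
Set $\lambda=p_er_e$. Then $gr\le\lambda$, and Eq.~(\ref{gr}) gives $(rr')'\ge1-\lambda r'$. We integrate this, use $r'\le1$, and insert the result into Eq.~(\ref{decay}):
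\be\label{hinf}
r\ge\frac{\rho-\rho_e}{1+\lambda},\qquad \ln\frac{h_\infty}{2}\le4\lambda(1+\lambda).
\ee
Thus $\sigma$ and $\Phi_d$ approach constants at the rate $r^{1-n}$, and $\chi$ decays exponentially. Equation (\ref{int2}) gives $1-r'^2=O(r^{1-n})$. After constant shifts of $\sigma$ and $\phi$, this is a smooth solution with $\beta=2\pi h_\infty$. The bounds are locally uniform in $(h_0,\chi_0)$, so $\beta$ is continuous on the set of monotone solutions in which $h$ reaches $2$.

Now let $\beta\to\infty$ along any sequence of smooth solutions. By Eq.~(\ref{hinf}), $\lambda\to\infty$, and $r_e\to\infty$ because $p_e\le\sqrt2$. Consider the interval from $\rho_b=\rho_e-r_e/2$ to $\rho_e$, on which $r\ge r_e/2$. Since $(hP_+)'\ge-nhu^2\ge-2nr'/r^2$, for $\lambda\ge2n$ we have
\be
h_bp_b\le4p_e+\frac{2n}{r_e}\le5p_e,\qquad \int_{\rho_b}^\infty\chi^2\le\frac{p_b}{h_b^2}\le\frac{5p_e}{h_b^3}.
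\ee
Integrating $p^2\le-p'+n^2/r^2+2\chi^2$ over the interval and dividing by $p_e$ gives
\be
\frac\lambda2\le\frac5{h_b}+\frac{2n^2}{\lambda}+\frac{10}{h_b^3}.
\ee
Hence $h_b\to0$. Then $p_b\to\infty$ by Eq.~(\ref{in2}), and $\chi_b\to\infty$ by Eq.~(\ref{in3}). We conclude that
\be\label{betachi}
\beta\to\infty\quad\Longrightarrow\quad\chi_0\to\infty .
\ee

\section{Entropy of Strings - Large Smooth Solutions}

The goal of this section is to prove (B) and (C). In view of Eq.~(\ref{betachi}), we study an arbitrary monotone solution with $h_0>0$ and large $\chi_0$.

\subsection{The Near-Horizon Region}

Define $\rho_c$ by $\chi(\rho_c)=6$, a value chosen for convenience. By Eq.~(\ref{in1}), $r_c=r(\rho_c)$ tends to infinity with $\chi_0$. Let
\be
\epsilon=\frac{n-1}{2r_c^2},\qquad L=\ln r_c,\qquad A=\frac wh=r^ne^{-\phi}.
\ee
Equations (\ref{basic2}), (\ref{in1}) and (\ref{in2}) give
\be\label{inner}
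p\ge2\sqrt3,\qquad p-h-y\ge1,\qquad hp\ge\tfrac13\qquad(\rho\le\rho_c).
\ee
With Eq.~(\ref{in3}), it follows that $p$ and $h$ lie between positive constants on $[\rho_c-1,\rho_c]$. Therefore $\int_{\rho_c}^\infty h\chi^2\le C$ and $\int_{\rho_c}^\infty\chi^2\le C$.

Fix a positive integer $j$, on which constants may now depend. While $\rho\ge\rho_c$ and $h\le jL$, Eq.~(\ref{ac}) gives
\be\label{quarter}
hP_+\ge\frac13-\frac{njL}{r_c}\ge\frac14 ,
\ee
so $p\ge1/(8jL)$. On the other hand, Eq.~(\ref{p2}) gives $\int_{\rho_c}^\rho(p^2-n^2/r_c^2)\le C$. Hence $h$ reaches $jL$ at a point $\rho_j\le\rho_c+CL^2$. In particular, the solution is smooth and
\be\label{betalarge}
\beta\ge2\pi L .
\ee
By Eqs.~(\ref{con}) and (\ref{quarter}), $0<(\ln A)'=P_-\le4h(2\chi^2+n^2/r^2)$ on $[\rho_c,\rho_j]$. So $A_c\le A\le CA_c$ there.

We work on the nested intervals
\be
U_j=[\rho_c-jL^2,\ \rho_j].
\ee
The notation $X=\tO(\epsilon^m)$ means that $|X|\le C\epsilon^mL^C$ on $U_j$, for each fixed $j$ and all large $\chi_0$. A quantity is \emph{negligible} if it obeys such a bound for every $m$, as $e^{-L^2/4}$ does. By Eqs.~(\ref{basic2}), (\ref{in3}) and (\ref{inner}), the quantities $\chi$, $p$, $h$, $1/h$, $y$, $\sigma'$, $u$ and $\phi'$ are all $\tO(1)$. Also $r=r_c+\tO(1)$.

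Both ends of $U_j$ are under control. At the outer end, Eq.~(\ref{tail}) shows that $\chi(\rho_j)$ and $\chi(\rho_{j+1})/\chi(\rho_j)$ are negligible. Towards the inner end, $w$ falls by at least a factor $e^{-L^2}$ over each distance $L^2$. Since $w$ is increasing, integration from the inner end of $U_{j+1}$ yields the rule
\be\label{rule}
X=\tO(1)\ \text{ and }\ (wX)'=w\,\tO(\epsilon^m)\quad\Longrightarrow\quad X=\tO(\epsilon^m).
\ee
Applied to Eq.~(\ref{sphere}), it gives $u=\tO(\epsilon)$. Hence $r=r_c[1+\tO(\epsilon)]$.

The key step is an integral bound on the positive quantity $N$. We evaluate the first relation in Eq.~(\ref{qeq}) at $\rho_j$ and integrate the second over $U_j$. Up to negligible multiples of $A_c$,
\be
(hP_+\Psi)(\rho_j)=n\int_{U_j}wh\,(uN-u^2\phi')\le\tO(\epsilon)\,\Psi(\rho_j)+A_c\,\tO(\epsilon^2).
\ee
Because of Eq.~(\ref{quarter}), the first term on the right can be absorbed on the left. Thus
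\be\label{L1}
\int_0^{\rho_j}wN=\Psi(\rho_j)=A_c\,\tO(\epsilon^2).
\ee

We now turn this into pointwise bounds. By Eqs.~(\ref{ac}) and (\ref{L1}), the total variation of $c$ on $[\rho_c-1,\rho_j]$ is $\tO(\epsilon^2)$. So is the integral of $a$ over $[\rho_c-1,\rho_c]$. For a bump function $\theta$ of fixed shape and unit integral, supported in the latter interval,
\be
\int\theta\,c=\int a\,[\theta'+(h+y-p)\theta]=\tO(\epsilon^2).
\ee
Therefore $c=\tO(\epsilon^2)$ for $\rho\ge\rho_c$.

For $\rho\le\rho_c$, the inequality $c'\le nhu^2$ gives $c\ge-\tO(\epsilon^2)$. Then $a'\le-a+\tO(\epsilon^2)$ by Eq.~(\ref{inner}). Integrating from the inner end of $U_{j+1}$ gives $a=\tO(\epsilon^2)$ in this region.

For $\rho\ge\rho_c$ we use $(w\chi^2a)'=w\chi^2(a^2-c)$, which implies
\be
(w\chi^2a)(\rho)\le(w\chi^2a)(\rho_{j+1})+\int_\rho^{\rho_{j+1}}w\chi^2|c| .
\ee
Here $\chi$ is decreasing and ratios of values of $w$ are $\tO(1)$. Dividing by $w\chi^2$ gives $a=\tO(\epsilon^2)$ for $\rho\le\rho_j$.

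It follows that $N=\tO(\epsilon^2)$ throughout. Equation (\ref{ac}), and the rule (\ref{rule}) applied to Eqs.~(\ref{Psi}) and (\ref{qeq}), now give
\be\label{small}
a,\ c,\ N,\ \psi',\ q=\tO(\epsilon^2).
\ee
From the definitions of $q$, $\psi$ and $c$, and from $(\ln A+x)'=nu-\psi'$, we read off
\be\label{profile}
\begin{gathered}
u=\epsilon h+\tO(\epsilon^2),\qquad \phi'=-h\chi^2+\tO(\epsilon^2),\qquad P_-=h\chi^2+\tO(\epsilon),\\
h'=1-xh^2+\tO(\epsilon),\qquad A=A_1e^{-x}\,[1+\tO(\epsilon)],
\end{gathered}
\ee
where $A_1=A(\rho_1)$.

These equations can be integrated. Let $E_1(x)=\int_x^\infty e^{-t}dt/t$ and $X=h^2-e^xE_1(x)$. Since $|\ln x|=\tO(1)$, we have $X=\tO(1)$. Using $x'=-2xy$,
\be
(e^{-x}X)'=2e^{-x}\,(hh'+xyh^2-y)=e^{-x}\,\tO(\epsilon).
\ee
The weights $e^{-x}$ and $w/A_1$ agree up to factors that are $\tO(1)$, so the argument for Eq.~(\ref{rule}) applies and
\be\label{puncture}
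h^2=e^xE_1(x)+\tO(\epsilon).
\ee
The leading term is the two-dimensional puncture (cf.\ \cite{BGIZ,IMT}). For small $x$ it gives $\sqrt x\simeq e^{-\gamma/2}e^{-h^2/2}$, where $\gamma$ is Euler's constant. Since $\sqrt x$ is the winding field in the normalization of \cite{BGIZ}, this is their critical amplitude $e^{-\gamma/2}$. In $D\ge4$ it is selected by smoothness of the distant center.

To estimate the distance to the center, note that $h(\rho_c)<1$ by Eq.~(\ref{puncture}). Equation (\ref{sphere}) gives $(wrr')'=(n-1+2r'^2)w\le(n+1)w$. With Eq.~(\ref{in2}), this implies $(r^2)'\le2(n+1)y$ for $\rho\le\rho_c$. Therefore
\be\label{length}
\chi_0\ge6\exp\frac{r_c^2}{2(n+1)},\qquad \rho_c\ge\frac{\chi_0-6}{\sqrt2}.
\ee

\subsection{Existence at Low Temperature}

We prove (B) by a shooting argument in the plane of $(h_0,\chi_0)$. Let $\mathcal A$ be the set of data for which $\chi$ reaches zero at some $\rho_*$, with $\chi'<0$ on $(0,\rho_*]$. Let $\mathcal B$ be the set for which $\chi'$ becomes positive before $\chi$ vanishes. The two sets are disjoint, and $\mathcal B$ contains all data with $h_0\ge\sqrt2$. In $\mathcal A$ we therefore have $\chi''(0)<0$. By continuous dependence, both sets are relatively open.

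A zero of $\chi$ is simple, because its equation is linear. We saw in Section 3.2 that an earlier zero of $\chi'$ puts the data in $\mathcal B$. Hence the closed complement $\mathcal Z$ of $\mathcal A\cup\mathcal B$ consists of monotone solutions.

The edge $h_0=0$ lies in $\mathcal A$. There $h\equiv0$, so $\chi'<0$ as long as $\chi>0$, and $y'=y^2-py+2$. If the solution were monotone, $y$ would stay above a positive constant at large $\rho$. Then $\chi\to0$ and $p\to0$. Eventually $y'\ge1+y^2/2$, and $y$ would diverge at finite $\rho$.

Now consider the rectangle $0\le h_0\le2$, $K_1\le\chi_0\le K_2$, with $K_1$ fixed and large enough for Section 4.1 to apply. Every path from its left edge to its right edge meets $\mathcal Z$. We use the crossing lemma of plane topology: a compact subset of a rectangle that meets every such path contains a connected set joining the top and bottom edges. (This is the limit of the Hex theorem \cite{Gale} on finer and finer boards.)

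By Sections 3.3 and 4.1, all points of $\mathcal Z$ in the rectangle are smooth solutions, and $\beta$ is continuous on them. On the bottom edge $\beta$ is bounded by a number $\beta_*$, which does not depend on $K_2$. On the top edge $\beta\to\infty$ as $K_2\to\infty$, by Eq.~(\ref{betalarge}). So every $\beta>\beta_*$ is attained, which proves (B).

\subsection{Entropy, Mass and Temperature}

We compare the entropy with the mass at the point $\rho_1$, where $h=L$, and then show that both change very little between there and infinity.

The area radius in the Einstein frame is $\bar r=re^{-\phi/n}=A^{1/n}$. Its derivative with respect to Einstein-frame proper distance is $rP_-/n$. The Misner-Sharp mass function \cite{MS} is therefore
\be
\mu=\bar r^{\,n-1}(1-\xi),\qquad \xi=(rP_-/n)^2 .
\ee
The ADM mass is $M=n\omega_n\mu_\infty/(16\pi G_N)$, so that $\mu_\infty=r_0^{n-1}$. Equations (\ref{con}) and (\ref{Pm}) give the exact relations
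\begin{gather}
\mu'=\frac{\bar r^{\,n-1}r^2P_-}{n^2}\left[\frac{\phi'^2}{n}+(y^2+3h^2-2)\chi^2\right],\label{mu1}\\
(n-1)\mu=\frac{2\sqrt\xi}{h}\,\frac{r}{\bar r}\left(s-\frac{w\phi'}{n}\right)-\frac{r^2\bar r^{\,n-1}}{n}\left(\frac{\phi'^2}{n}+2\chi^2-N\right).\label{mu2}
\end{gather}

All corrections of order $\epsilon^2$ reduce to the single integral $J=\int_{U_1}wh^2u^2\chi^2\,d\rho$. At the outer end of $U_1$ the value of $x$ is negligible, and at the inner end $e^{-x}$ is negligible. Equations (\ref{profile}) and (\ref{puncture}) then give
\be\label{J}
\frac{J}{A_1}=\epsilon^2\int_0^\infty e^xE_1(x)^2dx+\tO(\epsilon^3)=\frac{\pi^2}{6}\,\epsilon^2+\tO(\epsilon^3).
\ee
In the last step we wrote $E_1(x)=\int_0^1e^{-x/t}dt/t$, which turns the integral into
\[
\int_0^1\!\!\int_0^1\frac{dt_1\,dt_2}{1-(1-t_1)(1-t_2)}=\sum_{k\ge1}\frac1{k^2}.
\]

From Eq.~(\ref{sphere}) and the definition of $q$,
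\be
(whu^2)'=whu\left[(2P_+-P_-)u+2q-2u^2\right].
\ee
We insert Eqs.~(\ref{small}) and (\ref{profile}) into this identity and into Eqs.~(\ref{qeq}) and (\ref{Gam}). Up to terms $w\,\tO(\epsilon^3)$,
\be
(whu^2)'=wu^2(4-h^2\chi^2),\qquad \Gamma'=nwu^2,\qquad (whq)'=-wh^2u^2\chi^2 .
\ee
Now integrate over $U_1$. The boundary terms at the inner end are negligible multiples of $A_1$. At $\rho_1$, up to terms $A_1\tO(\epsilon^3)$, the first relation in Eq.~(\ref{qeq}) reads $2\Psi=-nwhq$, and so
\be\label{match}
\Gamma=\frac n4whu^2+\frac n4J,\qquad \Psi=\frac n2J .
\ee

Let $\eta$ be the value of $hP_-/2$ at $\rho_1$. Since $\chi$ is negligible there, $2\eta=nhu+\tO(\epsilon^2)=n\epsilon L^2+\tO(\epsilon^2)$. The definition of $\Gamma$ can be written as $\Gamma=2A-2s-wP_-+w\phi'+wh\chi^2$. Solving for $s$ and using Eq.~(\ref{match}),
\be\label{s1}
s(\rho_1)=A_1\left[1-\eta-\frac{\eta^2}{2n}+\tO(\epsilon^3)\right]+\frac n8J .
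\ee
For the mass, Eq.~(\ref{con}) and $hP_+=2+\tO(\epsilon^2)$ give, at $\rho_1$,
\be
\frac{n\,\xi}{n-1}=\frac{P_-^2}{P_+P_--nu^2}+\tO(\epsilon^3)=\eta+\frac{\eta^2}{n}+\tO(\epsilon^3).
\ee
Expanding $(1-\xi)^{n/(n-1)}$ to second order,
\be\label{m1}
\mu(\rho_1)^{n/(n-1)}=A_1\left[1-\eta-\frac{\eta^2}{2n}+\tO(\epsilon^3)\right].
\ee
The terms that depend on the matching point are the same in Eqs.~(\ref{s1}) and (\ref{m1}). The difference between the two is $nJ/8$.

It remains to control the exterior $\rho\ge\rho_1$, where the following estimates hold uniformly. By Eq.~(\ref{tail}) and $N\le h^2\chi^2$, the quantities $s$ and $\Psi$ change by negligible multiples of $A_1$. The decreasing function $wy\chi^2=\Psi-w\phi'$ is equally small. Thus $0<\psi'\le\tO(\epsilon^2)\,\sigma'$. Since $\rho_e$ lies in $U_1$, we have $\lambda\le Cr_c$, and Eq.~(\ref{hinf}) gives $\ln h_\infty\le C/\epsilon$. Integrating from infinity,
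\be\label{ext}
\phi=\tO(\epsilon),\qquad A_1=r_c^n\,[1+\tO(\epsilon)],\qquad |\phi'|\le\tO(\epsilon^2)\,(r_c/\bar r)^n .
\ee

By Eq.~(\ref{mu1}), $\mu$ increases in the exterior. It therefore stays positive, and $rP_-\le n$. The second term of Eq.~(\ref{mu1}) is then at most $Cwh^2\chi^2$, and its integral is negligible. Since $P_-d\rho=n\,d\bar r/\bar r$, the first term integrates to at most
\be
\tO(\epsilon^4)\,r_c^{2n}\int_{\bar r(\rho_1)}^\infty\frac{d\bar r}{\bar r^{\,n}}=r_c^{n-1}\,\tO(\epsilon^3).
\ee
Hence $\mu=r_0^{n-1}[1+\tO(\epsilon^3)]$ throughout the exterior. In particular $r_0=r_c[1+\tO(\epsilon)]$, so we may replace $\epsilon$ by $\varepsilon=(n-1)/(2r_0^2)$. Combining Eqs.~(\ref{J}), (\ref{match}), (\ref{s1}) and (\ref{m1}),
\be\label{final}
s_\infty=r_0^n\left[1+\frac{n\pi^2}{48}\varepsilon^2+\tO(\varepsilon^3)\right],\qquad
\Psi_\infty=r_0^n\left[\frac{n\pi^2}{12}\varepsilon^2+\tO(\varepsilon^3)\right].
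\ee
With Eq.~(\ref{entropy}), the first relation is the entropy formula (\ref{mainS}). The second gives the dilaton charge, which is small but does not vanish.

The temperature follows from the limit of Eq.~(\ref{mu2}) at infinity,
\be
\frac{n-1}{2}\,h_\infty\,r_0^{n-1}=s_\infty-\frac{\Psi_\infty}{n}.
\ee
This is the known relation between the entropy, the mass and the dilaton charge \cite{CMW,BZ}, in our conventions. Substituting Eq.~(\ref{final}) gives Eq.~(\ref{mainB}).

At finite $\rho\ge\rho_1$ the last term of Eq.~(\ref{mu2}) is $r_0^{n-1}\tO(\varepsilon^3)$, by Eq.~(\ref{ext}) and because $r^{n+1}\chi^2$ is decreasing there. So $h/h_\infty=\sqrt\xi\,[1+\tO(\varepsilon)]$. Using also $r'=\sqrt\xi+r\phi'/n$, we obtain the Schwarzschild exterior,
\be
e^{2\sigma}=1-\left(\frac{r_0}{r}\right)^{D-3}+\tO(\varepsilon),\qquad r'^2=1-\left(\frac{r_0}{r}\right)^{D-3}+\tO(\varepsilon).
\ee
Together with Eqs.~(\ref{puncture}) and (\ref{length}), this completes the proof of (C).

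The first law was not used in the derivation, so it provides a check. The correction to $S$ scales as $r_0^{D-6}$ and the leading term as $r_0^{D-2}$. Differentiation with respect to $M$ therefore turns the coefficient $D-2$ in Eq.~(\ref{mainS}) into $D-6$, in agreement with Eq.~(\ref{mainB}).

\section{Conclusions and Discussion}

We have shown that the HP equations in $D\ge4$ have no spherically symmetric punctured black holes, but do have smooth horizonless solutions at all low temperatures. At large mass, the winding condensate of every such nodeless solution carries the Bekenstein-Hawking entropy. There is no correction of order $\alpha'$. At order $\alpha'^2$ the entropy is larger than that of the Schwarzschild solution of the same mass.

Since these geometries have no tip, the temperature is not fixed by the absence of a conical singularity. It is fixed by the mass term of the winding mode. For a general $\beta_H$, the action reduces to the form (\ref{action}) when lengths are measured in units of $2\sqrt2\,\pi\alpha'/\beta_H$. The leading terms of both $S$ and $\beta$ are then multiplied by $\beta_H^2/(8\pi^2\alpha')$. The coefficient $1/4$ in the area law is thus obtained precisely for the type II Hagedorn temperature.

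The deep interior should not be read as a reliable string background. The dilaton grows down the throat, and the spatial curvature at the center is $(2-h_0^2)\chi_0^2$, which is exponentially large. Very little of the entropy resides there. By Eqs.~(\ref{profile}) and (\ref{puncture}), the fraction that lies deeper than a given value of $x$ tends to $e^{-x}-xE_1(x)$. The $\alpha'^2$ term is likewise a property of the HP action, whereas the perturbative corrections to the Schwarzschild solution in type II string theory begin at order $\alpha'^3$ \cite{Myers}. If the two descriptions are to agree beyond leading order, other terms in the effective action must cancel the correction in Eq.~(\ref{mainS}).

Several questions remain open:
\begin{itemize}
\item Higher-derivative terms lie outside the argument of Section 3.1. It therefore does not exclude the punctures that were considered in \cite{BZ} to all orders in $\alpha'$.
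\item A flux through the sphere adds a term to Eq.~(\ref{sphere}) that can balance its curvature. Charged solutions may have true punctures.
\item We have not shown that the smooth solution at a given $\beta$ is unique, or that the low-temperature solutions are connected to the HP solutions near the Hagedorn temperature. We also have not studied their negative modes.
\end{itemize}

\appendix
\section{Constructing the Solutions Near the Center}

In this appendix we construct the local solutions used in Section 3.2. Take $r$ as the coordinate, and let $B=r'^2$ and $f=2\Phi_d$. Shift $\sigma$ and $f$ so that they vanish at the center, and write $h=h_0e^{\sigma}$ and $w=r^ne^{-f}$. The normalization of $w$ drops out of the equations, and this form also makes sense for $h_0=0$.

The fields $X=(\sigma,\chi,f)$ obey $(wX')'=wY$ with $Y=(h^2\chi^2,(h^2-2)\chi,V)$. With regularity at $r=0$, Eqs.~(\ref{matter}) and (\ref{gr}) become
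\begin{align}
\partial_rX&=\frac{r\,e^{f}}{\sqrt B}\int_0^1t^n\left(\frac{e^{-f}Y}{\sqrt B}\right)(tr)\,dt,\\
B&=1+2r\int_0^1t^{2n-2}\,(B\,\partial_rf)(tr)\,dt .
\end{align}
Substitute the first equation into the second, and integrate the first from $X(0)=(0,\chi_0,0)$. The result is a fixed-point problem for $(X,B)$ in which every non-constant term carries a factor $r^2$. For small $r_*$ it is a contraction on a ball of bounded, even, holomorphic functions on the disk $|r|<r_*$, locally uniformly in $(h_0,\chi_0)$.

The fixed point is unique and depends continuously on the data. The same contraction on continuous functions shows that there is no other regular solution. The fields are analytic in $r^2$ and $B(0)=1$, so the center is smooth.

This establishes Eqs.~(\ref{matter}), (\ref{sphere}) and (\ref{p2}). To obtain Eq.~(\ref{p1}), let
\be
\mathcal C=p^2-\sigma'^2-\chi'^2-nu^2+V-n(n-1)/r^2 .
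\ee
The equations already established give $\mathcal C'=-2p\,\mathcal C$. Thus $w^2\mathcal C$ is constant, and it vanishes at the center. Therefore $\mathcal C=0$, which together with Eq.~(\ref{p2}) is Eq.~(\ref{p1}).

\end{document}
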